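# A two-sample test for Bayesian networks and its optimal sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a test for the equality of two Bayesian networks on a known graph. It needs no lower bound on any probability. If the model has $N$ free parameters, then $O(N^{4/5}/\varepsilon+N^{1/2}/\varepsilon^2)$ observations suffice to detect a total variation distance $\varepsilon$. For bounded in-degree this is sublinear in the number of nodes, which was previously known for product distributions and for balanced networks. The exponent $4/5$ cannot be lowered, even for trees, although the exponent for product distributions is $3/4$. For binary networks with $k$ nodes and in-degree $d$, we determine the optimal sample size up to a power of $\log k$ whenever $2\log_2\log_2k+6\le d\le k/2$. The test treats the network as a multiresponse regression and studentizes its rarely observed components jointly.

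*Keywords:* Bayesian network; closeness testing; Mahalanobis distance; minimax lower bound; multiresponse regression; sample complexity; studentization

## 1. Introduction

Suppose two independent samples of size $n$ are drawn from distributions $P$ and $Q$ on $\{0,1\}^k$. Both are Bayesian networks on a known directed acyclic graph $\mathcal G$, whose nodes are numbered in topological order. If $X_l$ denotes the vector of the $d_l$ parents of the coordinate $Y_l$, each distribution is determined by the $k$ regression functions $x\mapsto E(Y_l\mid X_l=x)$. The model has $N=\sum_l2^{d_l}$ free parameters.

Such comparisons arise when a system with a known dependence structure, such as a regulatory pathway or a multistage process, is observed under two conditions. The number of nodes can be much larger than the sample size, and many configurations of the parents may be too rare to be seen at all. See Koller and Friedman (2009) for background.

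We study the testing problem
$$H_0:P=Q\qquad\text{against}\qquad H_1:d_{\rm TV}(P,Q)\ge\varepsilon,\tag{1.1}$$
where $0<\varepsilon\le1$. Let $n^*(\mathcal G,\varepsilon)$ be the least $n$ for which some test has both error probabilities at most $1/3$. Let $n^*(k,d,\varepsilon)$ be its maximum over graphs with $k$ nodes and in-degree at most $d$.

For unstructured distributions, problem (1.1) was introduced by Batu et al. (2013) and solved by Chan et al. (2014). Canonne, Diakonikolas, Kane and Stewart (2020) showed that for the graph without edges $n^*$ has order $k^{3/4}/\varepsilon+k^{1/2}/\varepsilon^2$. Bhattacharyya et al. (2021) treated product distributions on larger alphabets.

For graphs with edges, the tests of Canonne et al. (2020) reach the order $2^{d/2}k^{1/2}/\varepsilon^2$ under a balancedness condition. This condition bounds from below the conditional probabilities and the probabilities of all parent configurations. Without it, the best bound we know is $k2^{3d/4}/\varepsilon^2$ up to logarithms. It is due to Daskalakis and Pan (2017), who test the nodes one at a time and can also allow the common graph to be unknown. For an unknown graph, order $k$ observations are necessary (Canonne et al. (2020)); see Bhattacharyya, Canonne and Yang (2022) and Canonne and Yang (2024) for later work in that setting. For a known graph these results leave a gap between $k^{3/4}$ and $k$. To our knowledge it has been open whether a sublinear sample suffices without balancedness.

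Our starting point is the test of Chen and Van Keilegom (2009) for several regression curves. They combine the discrepancies of all the curves in a Mahalanobis form, whose weights the empirical likelihood supplies from the data. This is useful here because one rare event can be copied to many nodes. The discrepancies at those nodes are then strongly correlated, and standardizing them separately leaves too large a variance. Since $N$ may exceed $n$, we use the Mahalanobis form directly and add a ridge. Ridge studentization is familiar from kernel tests (Harchaoui, Bach and Moulines (2007), Hagrass, Sriperumbudur and Li (2024)). In our setting the empirical matrix need not be close to its expectation, and the analysis does not require it to be.

The main contribution of the paper is to close the gap. Put
$$\psi(k,N,\varepsilon)=\min\Big\{\frac{N^{4/5}}{\varepsilon},\ \frac{k^{1/4}N^{3/4}}{\varepsilon},\ \frac{(kN)^{2/3}}{\varepsilon^{4/3}}\Big\}.\tag{1.2}$$
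We show that $O(\psi+N^{1/2}/\varepsilon^2)$ observations suffice on every graph. We also prove a lower bound that matches this up to logarithms once $d$ exceeds a multiple of $\log\log k$. For fixed $d$, it matches up to a power of $k$ whose exponent tends to zero as $d$ grows.

Section 2 constructs the test and Section 3 states the results. Section 4 specializes them to several models. The assumptions and all proofs are in Section 5.

## 2. The test statistic

Call a pair $(l,x)$, consisting of a node and a configuration of its parents, a *context*. Number the contexts $j=1,\dots,N$ so that $l$ is nondecreasing. For $j=(l,x)$ put
$$A_j=I(X_l=x),\qquad Z_j=A_jY_l .$$
We say that an observation *visits* $j$ if $A_j=1$. Let $p_j$ and $q_j$ be the values at $x$ of the $l$th regression function under $P$ and $Q$. Let $m=\lfloor n/4\rfloor$. The test has two stages.

The first stage uses $m$ observations from each sample. Let $R_j$ be the smaller of the two numbers of visits to $j$. Pair the first $R_j$ visitors from one sample with the first $R_j$ from the other, and take the differences of their values of $Z_j$. Let $S_j$ be the sum of these differences and $D_j$ the sum of their squares. Define
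$$T_1=\sum_{j=1}^N T_{1j},\qquad T_{1j}=\frac{S_j^2-D_j}{\max(D_j,1)} .\tag{2.1}$$
Each term is a centered McNemar (1947) statistic, of the form used for closeness testing by Chan et al. (2014). The contexts in
$$\mathcal U=\{j:R_j\le1\}$$
contribute nothing to $T_1$, and are passed to the second stage.

Let
$$\lambda=\min\{k,\lceil 3200N/(m\varepsilon)\rceil\}.$$
For a new observation $Y$, let $\tau$ be the index of the $\lambda$th context in $\mathcal U$ that it visits. Set $\tau=N$ if there are fewer than $\lambda$ such visits. Define the response vector $\Phi(Y)\in\{0,1\}^{2N}$ by
$$\Phi_{j,z}(Y)=I(j\in\mathcal U,\ j\le\tau,\ A_j=1,\ Z_j=z),\qquad z=0,1.$$
Thus $|\Phi|^2\le\lambda$.

Draw independent uniform signs $\eta_1,\dots,\eta_{3m}$. Let $Y^{(i)}$ be an unused observation from the first sample if $\eta_i=1$, and from the second if $\eta_i=-1$. With $\Phi_i=\Phi(Y^{(i)})$, put
$$\hat V=\lambda I+\sum_{i=1}^m\Phi_i\Phi_i^{\rm T},\qquad 
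T_2=\Big(\sum_{i=m+1}^{2m}\eta_i\Phi_i\Big)^{\rm T}\hat V^{-1}\Big(\sum_{i=2m+1}^{3m}\eta_i\Phi_i\Big).\tag{2.2}$$

The proposed test rejects $H_0$ if
$$T_1>C_1\min(N,mk)^{1/2}\qquad\text{or}\qquad T_2>C_1\min(N/\lambda,m)^{1/2},\tag{2.3}$$
where $C_1$ is a large absolute constant. It can be computed in time polynomial in $n$ and $N$.

## 3. Main results

**Theorem 3.1.** *There are absolute constants $C_0$ and $C_1$ with the following property. Under assumptions (A.1) and (A.2) of Section 5, which hold for every graph $\mathcal G$, the test (2.3) has both error probabilities at most $1/10$ whenever*
$$n\ge C_0\{\psi(k,N,\varepsilon)+N^{1/2}/\varepsilon^2\}.$$

*Remark 3.1 (The exponent).* Suppose $n\varepsilon<N$ and $\lambda$ has order $N/(n\varepsilon)$. Under $H_0$, the statistic $T_2$ has order $(N/\lambda)^{1/2}$, whatever the correlations among the responses. A discrepancy $\varepsilon$ spread over the contexts in $\mathcal U$ shifts it by at least a multiple of $(n\varepsilon)^2/(\lambda N)$. The two orders agree when $n\varepsilon=N^{4/5}$.

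The next theorem shows that this loss relative to product distributions is unavoidable.

**Theorem 3.2.** *There are absolute constants $\varepsilon_0,c>0$ such that the following hold for $\varepsilon\le\varepsilon_0$, $d\le k/2$ and $N=k2^d$.*

(a) *$n^*(k,d,\varepsilon)\ge cN^{1/2}/\varepsilon^2$.*

(b) *If $k\ge4$ and $d\ge2\log_2\log_2k+6$, then $n^*(k,d,\varepsilon)\ge c\,\psi(k,N,\varepsilon)/\log^5k$.*

(c) *If $L\ge2$ is an integer and $d\ge2\lceil\log_2(2L+2)\rceil$, then $n^*(k,d,\varepsilon)\ge c_L\,\psi(k,N,\varepsilon)/k^{1/L}$, where $c_L>0$ depends only on $L$.*

*Remark 3.2 (Optimal sample size).* Under the condition in (b), the two theorems show that $n^*(k,d,\varepsilon)$ has order $\psi+N^{1/2}/\varepsilon^2$, up to a factor $\log^5k$. The first term in (1.2) is the smallest when $2^d\le k^4$. The second equals $k2^{3d/4}/\varepsilon$. Hence, for a known graph, the order in Theorem 3.1 never exceeds that of Daskalakis and Pan (2017).

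*Remark 3.3 (What is not determined).* We have not optimized the power of $\log k$. For a particular fixed $d\ge1$, the exponent of $k$ is only shown to lie between $\max(3/4,\,4/5-1/L)$ and $4/5$, with $L$ as in (c) when such an $L$ exists. Theorem 3.1 also applies when $Q$ is known, but we do not claim that it is optimal for that one-sample problem.

## 4. Examples

### 4.1. Bounded in-degree

For fixed $d$ we have $N\le k2^d$, so $O(k^{4/5}/\varepsilon+k^{1/2}/\varepsilon^2)$ observations suffice. This allows deterministic nodes, arbitrarily rare parent configurations and unbounded out-degree. By Theorem 3.2(c), no exponent below $4/5$ works for every fixed $d$.

### 4.2. Markov chains and trees on a finite alphabet

Suppose each variable takes $q$ values, and write it in $\lceil\log_2q\rceil$ bits. Let a context consist of a node, the values of its parents and the bits of the node already revealed. Then (A.1) and (A.2) hold with $k\lceil\log_2q\rceil$ in place of $k$, and $N$ is at most twice the number of free parameters. For trees, including inhomogeneous Markov chains, this gives the sample size
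$$O\{(kq^2)^{4/5}/\varepsilon+qk^{1/2}/\varepsilon^2\}.$$

Conversely, take $d=2\lceil\log_2(2L+2)\rceil$ in the proof of Theorem 3.2(c). The network constructed there is the binary encoding of a tree with at most $k$ nodes and alphabet size $2L+2$. Such trees therefore require $c_Lk^{4/5-1/L}/\varepsilon$ observations.

### 4.3. Context-specific models

Suppose the law of $Y_l$ depends on the preceding variables only through a known function with $s_l$ values. Variable-length chains and the context-specific networks of Boutilier et al. (1996) are of this type. Theorem 3.1 applies with $N=\sum_ls_l$, regardless of the in-degree.

## 5. Assumptions and proofs

*Assumptions.*

(A.1) An observation is equivalent to a vector $(Z_1,\dots,Z_N)\in\{0,1\}^N$. There are known functions $A_j=A_j(Z_1,\dots,Z_{j-1})\in\{0,1\}$ such that the conditional probability of $Z_j=1$ given $Z_1,\dots,Z_{j-1}$ is $A_jp_j$ under $P$ and $A_jq_j$ under $Q$.

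(A.2) Every observation satisfies $\sum_jA_j\le k$.

The variables of Section 2 satisfy both assumptions. Below, $c$ and $C$ are positive constants that may change from line to line. They are absolute, except that they may depend on $L$ in the proof of Theorem 3.2(c).

Put
$$\delta_j=p_j-q_j,\qquad v_j=p_j(1-q_j)+q_j(1-p_j),\qquad w_j=\min\{P(A_j=1),Q(A_j=1)\},$$
$$\alpha_j=\min\{mw_j\delta_j^2/v_j,\ m^2w_j^2\delta_j^2\},$$
with $0/0=0$. For a given set $\mathcal U$, define
$$\Lambda=\sum_{j\notin\mathcal U}\alpha_j,\qquad \kappa_0=\sum_{j\in\mathcal U}w_j,\qquad \Delta=\sum_{j,z}|E_P\Phi_{j,z}-E_Q\Phi_{j,z}|.$$

The first lemma divides the distance between the two stages. Its martingale argument is related to the theory of Hellinger processes (Jacod and Shiryaev (2003)).

**Lemma 5.1.** *For every fixed $\mathcal U$,*
$$d_{\rm TV}(P,Q)\le(2\Lambda/m)^{1/2}+2(N\Lambda)^{1/2}/m+2\Delta+2(\kappa_0/\lambda)I(\lambda<k).$$

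**Proof.** Let $\eta$ be a uniform sign, and draw an observation from $P$ or $Q$ according to its value. Put $M_j=E(\eta\mid Z_1,\dots,Z_j)$ and $\rho_j=1-M_j^2$. Then $M_0=0$ and $d_{\rm TV}(P,Q)=E|M_N|$.

Up to any stopping time $t$, the densities of $P$ and $Q$ with respect to their average are $1+M_t$ and $1-M_t$. Hence every event $F$ determined by time $t$ satisfies
$$E\{\rho_tI(F)\}\le2\min\{P(F),Q(F)\}.\tag{5.1}$$

Let $\pi=(1+M_{j-1})/2$ and $r=\pi p_j+(1-\pi)q_j$. Bayes' formula gives
$$M_j-M_{j-1}=A_j\rho_{j-1}\delta_j\frac{Z_j-r}{2r(1-r)},$$
and $r(1-r)\ge\pi(1-\pi)v_j=\rho_{j-1}v_j/4$. Given the past, the increment therefore has absolute mean $A_j\rho_{j-1}|\delta_j|$ and second moment at most $A_j\rho_{j-1}\delta_j^2/v_j$.

Split the increments of $M_\tau$ into three groups.

For $j\notin\mathcal U$ with $mw_jv_j\ge1$, use orthogonality and (5.1). The sum of these increments has second moment at most $2\sum w_j\delta_j^2/v_j\le2\Lambda/m$.

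For the other $j\notin\mathcal U$, the absolute means sum to at most $2\sum w_j|\delta_j|$. By the Cauchy–Schwarz inequality this is at most $2(N\Lambda)^{1/2}/m$.

For $j\in\mathcal U$, let $f_j=P(A_j=1,j\le\tau)$. The event is determined by $Z_1,\dots,Z_{j-1}$, so the absolute mean of the increment is at most $2f_j|\delta_j|$. Moreover,
$$f_j\delta_j=(1-q_j)(E_P-E_Q)\Phi_{j,1}-q_j(E_P-E_Q)\Phi_{j,0}.$$
These increments contribute at most $2\Delta$.

It remains to bound $M_N-M_\tau$. It vanishes if $\lambda=k$, and it vanishes outside the event $F$ that $\lambda$ visits to $\mathcal U$ occur. Its conditional absolute mean at time $\tau$ is at most that of $\eta-M_\tau$, which equals $\rho_\tau$. By (5.1),
$$\lambda E\{\rho_\tau I(F)\}\le\sum_{j\in\mathcal U}E\{\rho_\tau I(A_j=1,j\le\tau)\}\le2\kappa_0.\qquad\square$$

We next consider the first stage. Write $N_0=\min(N,mk)$.

**Lemma 5.2.** *We have $E\kappa_0\le4N/m$. Under $H_0$, $ET_1^2\le3N_0$. If $C_1$ is a sufficiently large constant, then for all $P$ and $Q$, with probability at least $0.97$,*
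$$T_1>C_1N_0^{1/2}\qquad\text{or}\qquad\Lambda\le CN_0^{1/2}.$$

**Proof.** If $B$ is binomial with parameters $m$ and $w_j$, then
$$\Pr(R_j\le1)\le2\Pr(B\le1)\le4E(1+B)^{-1}\le4/(mw_j).$$
This proves the first claim.

Reveal the contexts in order, simultaneously for all $2m$ observations. Before step $j$, the number $R_j$ is known, and $D_j$ is conditionally binomial with parameters $R_j$ and $v_j$. Given $D_j$, the nonzero differences are independent signs with mean $\vartheta_j=\delta_j/v_j$. So $T_{1j}$ has conditional mean $(D_j-1)_+\vartheta_j^2$ and conditional variance at most $2+4(D_j-1)_+\vartheta_j^2$.

Let $a_j$ be the mean of $T_{1j}$ given the past. The variance of $(D_j-1)_+$ given the past is at most $R_jv_j$, and $\vartheta_j^2R_jv_j\le1+a_j$. Hence
$$\operatorname{Var}(T_{1j}\mid\text{past})\le(3+5a_j)I(R_j\ge2).\tag{5.2}$$
At most $N_0$ contexts have $R_j\ge2$, by (A.2). Under $H_0$ all $a_j$ vanish, which proves the second claim.

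Let $\mathcal A=\sum_ja_j$. Stop the martingale $\sum_j(T_{1j}-a_j)$ just before the predictable sum of the $a_j$ exceeds $2x$. Chebyshev's inequality and (5.2) give
$$\Pr(x<\mathcal A\le2x,\ |T_1-\mathcal A|\ge x/2)\le4(3N_0+10x)/x^2.$$
Sum this over $x=2^iC_1N_0^{1/2}$, $i\ge1$. For large $C_1$, with probability at least $0.99$, either $T_1>C_1N_0^{1/2}$ or $\mathcal A\le2C_1N_0^{1/2}$.

It remains to compare $\mathcal A$ with $\Lambda$. For $R\ge2$, the function $v\mapsto Rv-1+(1-v)^R$ is convex and vanishes at zero together with its derivative. Its second derivative is at least $R^2/(2e)$ on $[0,1/R]$. Consequently
$$a_j\ge(4e)^{-1}\min\{R_j\delta_j^2/v_j,\ R_j^2\delta_j^2\}\qquad\text{if }R_j\ge2.$$
Thus $a_j\ge c\alpha_j$ whenever $j\notin\mathcal U$ and $mw_j\le1600$.

If $mw_j>1600$, Chebyshev's inequality gives $\Pr(R_j<mw_j/2)\le1/200$. By Markov's inequality, with probability at least $0.99$, the contexts with $R_j\ge mw_j/2$ carry at least half of $\sum_{mw_j>1600}\alpha_j$. They also satisfy $a_j\ge c\alpha_j$. On this event $\Lambda\le C\mathcal A$. $\square$

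The following lemma controls the studentized statistic. It uses exchangeability of the entries of a hat matrix, a device familiar from leave-one-out analyses of regression (Forster and Warmuth (2002)).

**Lemma 5.3.** *Condition on the first stage, and let $\kappa=(E_P+E_Q)|\Phi|^2/2$. Then $\kappa\le\min(\lambda,\kappa_0+\Delta/2)$. Under $H_0$, $ET_2^2\le16m\kappa/\lambda$. In general, with probability at least $0.97$,*
$$T_2\ge\frac{c(m\Delta)^2}{\lambda(N+m\kappa)}-C(m\kappa/\lambda)^{1/2}.$$

**Proof.** The first claim follows from $|\Phi|^2\le\lambda$ and
$$\kappa=\sum_{j,z}\min(E_P\Phi_{j,z},E_Q\Phi_{j,z})+\Delta/2.$$

Put $\mu=m\hat V^{-1/2}E(\eta\Phi)$ and $\Sigma=m\hat V^{-1/2}E(\Phi\Phi^{\rm T})\hat V^{-1/2}$. Given $\hat V$, the statistic $T_2$ is the inner product of two independent vectors with mean $\mu$ and covariance at most $\Sigma$. With $\sigma^2=\operatorname{tr}\Sigma^2$, we get
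$$E(T_2\mid\hat V)=|\mu|^2,\qquad\operatorname{Var}(T_2\mid\hat V)\le\sigma^2+2\sigma|\mu|^2.\tag{5.3}$$

Let $\Gamma$ be the $2\times2$ matrix with entries $\Gamma_{st}=\Phi_{m+s}^{\rm T}\hat V^{-1}\Phi_{m+t}$. Its diagonal entries are at most one, and $E\sigma^2=m^2E\Gamma_{12}^2$. Let $\Psi$ have rows $\Phi_1^{\rm T},\dots,\Phi_{m+2}^{\rm T}$, and put $H=\Psi(\lambda I+\Psi^{\rm T}\Psi)^{-1}\Psi^{\rm T}$. By the Woodbury identity, the last $2\times2$ block of $H$ is $I-(I+\Gamma)^{-1}$. Therefore
$$|H_{m+1,m+2}|=|\Gamma_{12}|/\det(I+\Gamma)\ge|\Gamma_{12}|/4.$$
Also $\operatorname{tr}H^2\le\operatorname{tr}H\le\sum_{i\le m+2}|\Phi_i|^2/\lambda$. Exchangeability gives $EH_{m+1,m+2}^2\le\kappa/\{(m+1)\lambda\}$, and hence
$$E\sigma^2\le16m\kappa/\lambda.\tag{5.4}$$
Under $H_0$ we have $\mu=0$, so the second claim follows.

Let $h$ be the vector of signs of $E(\eta\Phi)$, so that $h^{\rm T}E(\eta\Phi)=\Delta/2$. Since $\Phi$ has at most $\lambda$ nonzero entries, $(h^{\rm T}\Phi)^2\le\lambda|\Phi|^2$. Thus $E(h^{\rm T}\hat Vh)\le\lambda(2N+m\kappa)$. The Cauchy–Schwarz inequality gives
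$$|\mu|^2\ge(m\Delta/2)^2/(h^{\rm T}\hat Vh).$$
By (5.3), $T_2\ge|\mu|^2/2-C\sigma$ with probability at least $0.99$. Apply Markov's inequality to $h^{\rm T}\hat Vh$ and to $\sigma^2$ to finish the proof. $\square$

**Proof of Theorem 3.1.** With probability at least $0.99$ we have $\kappa_0\le400N/m$. Under $H_0$, on this event, $m\kappa/\lambda\le400\min(N/\lambda,m)$. Lemmas 5.2 and 5.3 and Chebyshev's inequality then bound the type I error by $1/10$ for large $C_1$. Fix such a $C_1$.

By increasing $C_0$, we can make the constant $C_*$ as large as we wish in
$$m\varepsilon^2\ge C_*N^{1/2},\qquad(m\varepsilon)^4\ge C_*\min\{N^4/(m\varepsilon),\ kN^3,\ mk^2N^2\}.\tag{5.5}$$
These imply $(m\varepsilon)^4\ge C_*N^2N_0$. Use the first inequality if $m\varepsilon\ge N$ and the second otherwise.

Now assume $H_1$. With probability at least $0.96$, either the first stage rejects, or $\Lambda\le CN_0^{1/2}$ and $\kappa_0\le400N/m$. In the latter case, the first two terms in Lemma 5.1 sum to at most $\varepsilon/4$ for large $C_*$. The last term is at most $\varepsilon/4$ by the choice of $\lambda$. Hence $y=m\Delta\ge m\varepsilon/4$.

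We also have $m\kappa\le\min(m\lambda,400N+y/2)$. By Lemma 5.3, the second stage rejects with conditional probability at least $0.97$, provided that
$$y^4\ge C\min\{\lambda(N+y)^3,\ m\lambda^2(N+y)^2\}.\tag{5.6}$$
The ratio of the two sides increases with $y$, so it is enough to take $y=m\varepsilon/4$. If $m\varepsilon\ge N$, then $\lambda\le3200$ and (5.6) follows from $m\varepsilon\ge C_*$. Otherwise $N+y\le2N$ and $\lambda\le C\min\{k,N/(m\varepsilon)\}$, so (5.6) follows from (5.5). $\square$

We turn to the lower bound. Hiding light informative cells among heavy uninformative ones is a standard method (Batu et al. (2013), Valiant (2011)). The additional step here is to conceal the node at which two observations carry information, even when other observations are present.

Fix integers $b\ge2$ and $L\ge1$, and put $u=b^L$. Consider strings over $\{1,\dots,b\}$ of length at most $L$. The $u$ strings of length $L$ are called *leaves*. For a leaf $U$ and a string $w$, define the *state* $s_w(U)$ as follows. It is $*$ if $w$ is a prefix of $U$. Otherwise it is $(i,\pm)$, where $i$ is the first position at which $U$ and $w$ differ and the sign is that of $U_i-w_i$. There are $2L+1$ possible states.

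A *cluster* has the following independent hidden parameters:

- a uniform random permutation $\pi_w$ of the states, for each nonempty string $w$;
- a variable $\xi_{w,s}$ with density $\varphi(x)=30x^2(1-x)^2$ on $[0,1]$, for each string $w$ and state $s$;
- uniform signs $\zeta_{\ell,s}$ and $\sigma_\ell$, for each leaf $\ell$ and state $s$.

It also has a finite measure $\nu$ on the leaves and a shift $\gamma\in\{0,1/4\}$. Put
$$\theta_\ell(U)=\frac18+\frac1{8(L+1)}\sum_{w\text{ prefix of }\ell}\xi_{w,s_w(U)}\ \in\ [1/8,1/4],$$
where the empty prefix is included.

To generate an observation with label $\eta=\pm1$, draw $U$ from the normalized measure $\nu$. Record $W_w=\pi_w\{s_w(U)\}$ for every nonempty $w$. Also record conditionally independent signs $O_\ell$, one for each leaf, with means
$$\zeta_{\ell,s_\ell(U)}\,\theta_\ell(U)^{1/2}+\gamma\eta\sigma_\ell I(U=\ell).\tag{5.7}$$

**Lemma 5.4.** *For fixed parameters and label, $(W,O)$ is a Bayesian network on a tree that depends only on $b$ and $L$. The laws for the two labels are at total variation distance $\gamma$.*

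**Proof.** Order the $W_w$ lexicographically, with prefixes first. Write $w=(v,i)$, where $i$ is the last symbol. Give $W_w$ the parent $W_{(v,i-1)}$ if $i>1$, and the parent $W_v$ if $i=1$. The variable $W_{(1)}$ is the root.

Let $I_w$ be the set of leaves that begin with $(v,i')$ for some $i'\ge i$. The state of the parent determines whether $U\in I_w$. If $U\notin I_w$, it also determines $s_w(U)$. On $I_w$, all states preceding $w$ are constant. So the conditional law of $W_w$ given its predecessors depends only on its parent.

The state $s_\ell(U)$ determines $s_w(U)$ for every prefix $w$ of $\ell$. Hence (5.7) depends only on $W_\ell$, which we take as the parent of $O_\ell$. Finally, $W$ determines $U$, and given $U$ the two laws differ only in $O_U$, whose means differ by $2\gamma$. $\square$

Suppose a cluster produces a Poisson number of observations, with mean equal to the total mass of $\nu$, and with independent uniform labels. The labels are observed. The hidden parameters are shared by the observations and are integrated out.

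**Lemma 5.5.** *Let $0<t\le1$ and $0<\beta\le1/2$. There is a random measure $\nu'$ of mean total mass $3$ with the following property. With probability $\beta$, let the cluster be of noise type, with $\nu=\nu'$ and $\gamma=0$. Otherwise let it be of signal type, with $\nu$ uniform of total mass $t$. Let $\mathcal L_1$ and $\mathcal L_0$ be the laws of the data when the signal type has $\gamma=1/4$ and $\gamma=0$, respectively. Then*
$$\chi^2(\mathcal L_1,\mathcal L_0)\le\frac{Ct^4L^4b^2}{\beta u^4}.$$

**Proof.** For leaves $\mathbf U=(U_1,\dots,U_r)$, let $F^\gamma_{\mathbf U}$ be the probability mass function of $r$ labelled observations generated at these leaves. Put
$$K_r=u^{-r}\sum_{\mathbf U}(F^{1/4}_{\mathbf U}-F^0_{\mathbf U}).$$
We first show that $K_0=K_1=0$ and that, for $r\ge2$, there is a finite representation
$$K_r=\sum_e\omega_ef_eF^0_{\mathbf U(e)},\qquad\omega_e>0,\qquad\sum f_e^2F^0_{\mathbf U(e)}\le1,\qquad\Omega_r:=\sum_e\omega_e\le\frac{C4^rL^2b}{u^2}.\tag{5.8}$$
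The unlabelled sum is over the data.

If an observation is alone at its leaf $\ell$, averaging over $\sigma_\ell$ removes its shift. So vectors $\mathbf U$ without ties contribute nothing.

Vectors with at most $r-2$ distinct entries form a fraction at most $r^4/u^2$ of all vectors. By (5.7), the shift multiplies the conditional probability of each observation by at most two. Hence $|F^{1/4}_{\mathbf U}-F^0_{\mathbf U}|\le2^rF^0_{\mathbf U}$, and these vectors contribute total weight at most $2^rr^4/u^2$.

Now suppose there is exactly one tie, say $U_1=U_2=U$, and fix $U_3,\dots,U_r$. Let $v$ be the shortest prefix of $U$ that is a prefix of none of these other leaves. Let $J$ be the set of leaves beginning with $v$. The string $v$ is empty if $r=2$. Otherwise it extends a prefix of one of the other leaves by one symbol. So there are at most $rLb$ possible sets $J$, and they partition the possible values of $U$.

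The law $F^0_{\mathbf U}$ depends on $\mathbf U$ only through the partitions of the observations by their states at the various strings. These partitions are the same for all $U\in J$. Indeed, if $w$ does not begin with $v$, then $s_w$ is constant on $J$. If $w$ begins with $v$, then the tied pair has state $*$ or $(i,\pm)$ with $i>|v|$, while all other observations have states $(i,\pm)$ with $i\le|v|$. Write $F_J$ for the common law.

The same argument shows that the parameters $\xi$ and $\zeta$ used by the pair at strings beginning with $v$ are used by no other observation. Rename them so that their names do not depend on $U\in J$. Condition on all the $\xi$'s and average over the other parameters. The mass function under $\gamma=0$ is then
$$\mathcal R\prod_{\ell\in J}(1+\theta_\ell O_{1\ell}O_{2\ell}),\tag{5.9}$$
where $O_{1\ell}$ and $O_{2\ell}$ are the signs recorded by the pair. The factor $\mathcal R$ involves neither the renamed parameters nor $U$.

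By (5.7), setting $\gamma=1/4$ replaces $\theta_U$ in (5.9) by $\theta_U+\eta_1\eta_2/16$. Expression (5.9) is affine in each $\theta_\ell$. The variable $\xi_{v,*}$ enters every $\theta_\ell$, $\ell\in J$, with coefficient $1/\{8(L+1)\}$, and it enters nothing else. Thus the sum over $U\in J$ of the changes in (5.9) equals $\eta_1\eta_2(L+1)/2$ times its derivative with respect to $\xi_{v,*}$. Integration by parts gives
$$\sum_{U\in J}(F^{1/4}_{\mathbf U}-F^0_{\mathbf U})=-\frac{L+1}2\,\eta_1\eta_2\,E\Big\{\frac{\varphi'}{\varphi}(\xi_{v,*})\,\Big|\,\text{data}\Big\}F_J,$$
where the conditional expectation is taken under $\gamma=0$.

Since $\int\varphi'^2/\varphi<\infty$, the multiplier of $F_J$ has $L^2(F_J)$ norm at most $CL$. There are at most $r^2u^{r-2}\cdot rLb$ choices of the pair, the other leaves and $J$. Their total weight is at most $Cr^3L^2b/u^2$, which proves (5.8).

Define $\nu'$ as follows. Choose $r\ge2$ with probability $2^{1-r}$, and then choose $e$ with probability $\omega_e/\Omega_r$. Put a unit mass at each entry of $\mathbf U(e)$, counted with multiplicity. The mean total mass is $3$.

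With probability $\exp(-r)$, each of these unit masses produces exactly one observation. List the data in random order. On data sets of size $r$, the law $\mathcal L_0$ then dominates $\beta2^{1-r}\exp(-r)$ times the symmetrization of
$$\bar F_r=\Omega_r^{-1}\sum_e\omega_eF^0_{\mathbf U(e)}.$$
The Cauchy–Schwarz inequality and (5.8) give $\sum K_r^2/\bar F_r\le\Omega_r^2$. This bound survives symmetrization, because $K_r$ is symmetric and $(x,y)\mapsto x^2/y$ is convex.

On data sets of size $r$ we have $|\mathcal L_1-\mathcal L_0|\le t^r|K_r|/r!$. Hence
$$\chi^2(\mathcal L_1,\mathcal L_0)\le\frac1\beta\sum_{r\ge2}\frac{t^{2r}2^r\exp(r)}{(r!)^2}\,\Omega_r^2\le\frac{Ct^4L^4b^2}{\beta u^4}.\qquad\square$$

**Proof of Theorem 3.2.** Part (a) is the usual random-sign argument; compare Canonne et al. (2020). Let $Q$ be uniform. Under $P$, let the first $d$ nodes be uniform and be the parents of the other $k'=k-d$ nodes. At each context of these nodes, let the mean of $2Y_l-1$ be $\pm\delta$, with independent uniform signs and $\delta=C\varepsilon/k'^{1/2}$.

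The derivative in $p$ of the binomial$(k',p)$ tail probability at $\lceil k'/2\rceil$ is at least $ck'^{1/2}$ for $|p-1/2|\le1/(4k'^{1/2})$. Hence $d_{\rm TV}(P,Q)\ge\varepsilon$ for suitable $C$ and $\varepsilon_0$.

Given the parents, a context with $r$ visits contributes to the Kullback–Leibler divergence of the mixture from the null at most
$$\log\big[\{(1+\delta^2)^r+(1-\delta^2)^r\}/2\big]\le r(r-1)\delta^4.$$
The total divergence is therefore at most $k'n^2\delta^42^{-d}\le Cn^2\varepsilon^4/N$. Pinsker's inequality proves (a).

For (b) and (c) we may assume that $k$ is large, since for bounded $k$ they follow from (a). Put $g=\log^5k$ in case (b) and $g=k^{1/L}$ in case (c). We show that $n=\lfloor c_0\psi/g\rfloor$ observations do not suffice if $c_0$ is small. Since $\varepsilon\psi\ge k^{4/5}$, we have $n\varepsilon\to\infty$ as $k\to\infty$.

Let $a=\lceil\log_2(2\lfloor\log_2k\rfloor+2)\rceil$ in case (b), and $a=\lceil\log_2(2L+2)\rceil$ in case (c). In both cases $d\ge2a$. Take $\varepsilon_0\le1/1040$ and define
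$$S=2^{d-2a},\qquad G=\lceil1040\,n\varepsilon/S\rceil,\qquad B=GS,\qquad x=k/(6aG).$$
Since $n\varepsilon\le N^{4/5}$, we have $x\ge ck^{1/5}/(a4^a)$, so $x$ is large.

In case (b), take $b=2$ and $L=\lfloor\log_2x\rfloor$, which gives $x/2\le u\le x$. In case (c), take $b=\lfloor x^{1/L}\rfloor$, which gives $2^{-L}x\le u\le x$. As $xB=N/(6a4^a)$, in both cases
$$L^4b^2/u^4\le Cg^3(B/N)^4.\tag{5.10}$$

We now construct the graph. Its first $d-2a$ nodes form a complete acyclic graph and hold an address with $S$ possible values. They are followed by $G$ groups. Each group consists of a switch variable and a copy of the tree of Lemma 5.4, whose root has the switch as its parent.

The switches form a chain with values "before", "now" and "after", through which at most one group is selected. The tree variables in every other group take an additional value "off". Every variable also has the address as a parent, and takes at most $2L+2$ values.

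Write each variable in $a$ bits. Each bit depends on the address, the bits of the parent variable and its own preceding bits. The in-degree is at most $d$, and the number of nodes is at most $k/2+3aGu\le k$. Fill up with constant nodes.

Each of the $B$ pairs of an address and a group holds one cluster. Any mixture of the $B$ cluster laws and a dummy point, at which no group is selected, is a network on this graph.

Draw the clusters independently as in Lemma 5.5, with
$$t=1040\,n\varepsilon/B\le1,\qquad\beta=\min(1/2,n/B).$$
Give each cluster the total mass of its measure $\nu$, give the dummy point mass $4n$, and normalize. Let $P$ and $Q$ be the resulting laws for the labels $1$ and $-1$. Under the null prior all shifts vanish, so $P=Q$.

Under the alternative prior, the signal clusters have shift $1/4$. With probability at least $0.95-o(1)$, at least $B/4$ clusters are of signal type and the noise clusters have total mass at most $60n$. The total mass is then at most $65n$, and Lemma 5.4 gives
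$$d_{\rm TV}(P,Q)\ge\frac{(B/4)\,t}{4\cdot65n}=\varepsilon.$$

Consider the Poisson experiment with the unnormalized masses. The clusters are independent, and the dummy point carries no information. Since $B\le N/k+Cn\varepsilon$,
$$B/\beta\le2B+B^2/n\le C\{n\varepsilon+N/k+N^2/(k^2n)\}.$$
Lemma 5.5 and (5.10) therefore give
$$B\chi^2(\mathcal L_1,\mathcal L_0)\le Cg^3\Big\{\frac{(n\varepsilon)^5}{N^4}+\frac{(n\varepsilon)^4}{kN^3}+\frac{n^3\varepsilon^4}{k^2N^2}\Big\}\le Cc_0^3.$$
The $\chi^2$-divergence between the two product mixtures is at most $\exp(Cc_0^3)-1$. For small $c_0$, their total variation distance is at most $0.05$.

Given the parameters, each label occurs a Poisson number of times with mean at least $2n$. With probability $1-o(1)$ we can thus extract $n$ independent observations from each of $P$ and $Q$. The two maximal error probabilities of any test based on these observations must sum to at least $0.9-o(1)$, which exceeds $2/3$. This proves (b) and (c). $\square$
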